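\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\pair}[2]{\begin{array}{c}#1\\#2\end{array}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[Skew Coefficients and the $k$-Bruhat Order]{Skew Coefficients for
Schubert Polynomials and Two Moves on the $k$-Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
\begin{minipage}[t]{4.8in}\footnotesize
{\sc R\'esum\'e.}
Bergeron et Sottile ont montr\'e qu'un intervalle $[u,w]_k$ du $k$-ordre de
Bruhat et les constantes de structure qui lui sont associ\'ees ne d\'ependent
que de la forme de $wu^{-1}$. Nous en donnons une preuve courte, fond\'ee sur
les diff\'erences divis\'ees et la formule de Monk. La m\^eme m\'ethode donne
leur identit\'e de d\'ecalage cyclique et leur formule pour l'annulation d'une
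variable.
\bigskip

{\sc Summary.}
Bergeron and Sottile showed that an interval $[u,w]_k$ of the $k$-Bruhat order
and the structure constants attached to it depend only on the shape of
$wu^{-1}$. We give a short proof, based on divided differences and Monk's
formula. Two elementary moves preserve both the interval and the constants, and
lead to a normal form which can be read off from the shape. The same method
gives their cyclic shift identity and their formula for setting a variable to
zero.
\end{minipage}
\end{center}

\section*{Introduction}

The Schubert polynomials $\Sch_w$ of Lascoux and Sch\"utzenberger~\cite{LS}
represent the Schubert classes of flag manifolds. They are indexed by
$\Sym_\infty=\bigcup_n\Sym_n$ and are a basis of ${\mathbb Z}[x_1,x_2,\ldots]$,
so there are integers $c^w_{u\,v}$ with
$$
\Sch_u\cdot\Sch_v\ =\ \sum_w c^w_{u\,v}\,\Sch_w .
$$
Among them are the Littlewood-Richardson coefficients $c^\nu_{\mu\,\lambda}$,
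in which $\mu$ and $\nu$ matter only through the skew shape $\nu/\mu$.
The Skew Coefficients theorem of Bergeron and
Sottile~\cite[Theorem~3.1]{BSabs} extends this to the product of any $\Sch_u$
with a Schur polynomial in $x_1,\ldots,x_k$. The role of $\nu/\mu$ is then
played by $wu^{-1}$ with its fixed points erased. This determines both the
interval $[u,w]_k$ in the $k$-Bruhat order and the coefficient of $\Sch_w$.

The earlier proofs have two stages. The statement about intervals is obtained
in~\cite{BSduke} from a criterion for comparability in the $k$-Bruhat order,
which rests on the analysis of a greedy algorithm, and from a lemma
transporting covers between intervals. The statement about coefficients is
proved there by computing the image in a Grassmannian of an intersection of two
Schubert varieties. In~\cite{BSmonoid} (see also~\cite[\S3]{BSskew}) it is
deduced instead from the first stage, the Pieri formula for Schubert
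polynomials~\cite{Sottile}, and the Jacobi-Trudi formula. That is the simplest
earlier proof known to us.

The proof below obtains both statements at once, without the comparability
criterion, the Pieri formula, or geometry. Write $w$ above $u$ in one-line
notation. Two adjacent columns on the same side of the cut after position $k$
may be exchanged if the two rows order them alike. A first or last column with
equal entries may be deleted. These moves remove every constant column and sort
the top row on each side of the cut, and the outcome depends only on the shape
of $wu^{-1}$.

The individual moves have precedents. The identities behind the exchange are
Knutson's descent-cycling~\cite{Knutson}. Representatives with $w$ Grassmannian
appear in~\cite{BSduke}. Knutson, Lam, and Speyer~\cite[\S2.3]{KLS} reach them
by exchanges, and Samuel~\cite{Samuel} also reduces a problem on these
coefficients to Grassmannian $w$. The deletion identity is a case
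of~\cite[Theorem~4.1]{BSabs}, whose original proof is geometric. We prove it by
matching chains. That a matching of labelled chains forces equality of
structure constants is noted by Spink and Tewari~\cite{ST}, who derive it from
work of Postnikov and Stanley~\cite{PS}. Spink and Tewari also combine divided
differences with deletions to compute another family of constants. What we add
is that the two moves suffice for the whole theorem, and that each has a proof
of a few lines.

The theorem is stated in \S\ref{sec:Schur}, and its entire proof is contained
in \S\S\ref{sec:chains} and~\ref{sec:proof}. As by-products,
\S\ref{sec:more} reproves Theorems~3.5 and~4.1 of~\cite{BSabs}. The other
results of that paper are not treated here. For the basic facts on Schubert
polynomials quoted in \S\ref{sec:chains}, see~\cite{Macdonald}.

\section{Chains and divided differences}\label{sec:chains}

Let $\ell(v)$ be the number of inversions of $v$, and let $s_i$ be the
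transposition $(i,i{+}1)$. Call $i$ a {\em descent} of $v$ if $v(i)>v(i{+}1)$,
and an {\em ascent} otherwise. A {\em chain} is a sequence of steps
$v\lessdot v(a,b)$, where $a<b$ and $\ell(v(a,b))=\ell(v)+1$. Such a step
interchanges the entries in positions $a$ and $b$, moving the larger one to the
left. A chain that ends in $\Sym_n$ therefore lies in $\Sym_n$.

A {\em $k$-chain} is a chain with $a\leq k<b$ at every step. The
{\em $k$-Bruhat order} has $u\leq_k w$ when there is a $k$-chain from $u$ to
$w$. Its intervals are written $[u,w]_k$. We allow $k=0$ and $n=0$.

We use two standard properties of the Schubert basis. Put
$\sigma_k=x_1+\cdots+x_k$. The first is Monk's formula~\cite{Monk},
$$
\sigma_k\cdot\Sch_v\ =\
\sum_{v\lessdot v(a,b),\ a\leq k<b}\Sch_{v(a,b)} .
$$
For a polynomial $f$, let $c^w_u(f)$ be the coefficient of $\Sch_w$ in
$f\cdot\Sch_u$, so that $c^w_{u\,v}=c^w_u(\Sch_v)$. By Monk's formula,
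$c^w_u(\sigma_k^m)$ counts the $k$-chains of length $m$ from $u$ to $w$. Hence
\begin{equation}\label{eq:order}
u\leq_k w\quad\Longleftrightarrow\quad
c^w_u(\sigma_k^m)\neq0\ \text{ for some }m\geq0 .
\end{equation}
As $x_j=\sigma_j-\sigma_{j-1}$, Monk's formula also gives
\begin{equation}\label{eq:chains}
c^w_u(x_{j_1}\cdots x_{j_m})\ =\
\sum\ \prod_{t=1}^m\,(\delta_{j_t,a_t}-\delta_{j_t,b_t}),
\end{equation}
where the sum runs over all chains of length $m$ from $u$ to $w$, and
$(a_t,b_t)$ is the transposition used at step $t$.

The second property concerns the divided difference
$\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ interchanges $x_i$ and
$x_{i+1}$:
$$
\partial_i\Sch_v\ =\
\begin{cases}\Sch_{vs_i}&\text{if $i$ is a descent of $v$,}\\
0&\text{if $i$ is an ascent of $v$.}\end{cases}
$$
Suppose that {\em $i$ is a descent of $w$}. Then $c^w_u(f)$ is the coefficient
of $\Sch_{ws_i}$ in $\partial_i(f\cdot\Sch_u)$. A factor fixed by $s_i$ can be
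pulled out of $\partial_i$, and so
\begin{align}
c^w_u(f)\ &=\ c^{ws_i}_{u}(\partial_if)
 &&\text{if $i$ is an ascent of $u$,}\label{eq:ascent}\\
c^w_u(f)\ &=\ c^{ws_i}_{us_i}(f)
 &&\text{if $i$ is a descent of $u$ and $s_if=f$.}\label{eq:descent}
\end{align}

Finally, we borrow two pieces of notation from~\cite{BSabs}. The permutation
$v/_p$ is obtained from the word $v(1)v(2)\cdots$ by erasing $v(p)$ and
lowering every larger entry by one. The matching operation on polynomials is
$$
\Psi_pf\ =\ f(x_1,\ldots,x_{p-1},0,x_p,x_{p+1},\ldots).
$$

\section{Identities for products with a Schur polynomial}\label{sec:Schur}

If a partition $\lambda$ has at most $k$ parts, the Schur polynomial
$S_\lambda(x_1,\ldots,x_k)$ is a Schubert polynomial, denoted
$\Sch_{v(\lambda,k)}$. Otherwise it is zero. In either case, setting one
variable to zero gives $S_\lambda$ in the remaining variables.

For a set $P=\{p_1<\cdots<p_r\}$ of positive integers and $\xi\in\Sym_r$, let
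$\phi_P(\xi)$ be the permutation that sends $p_i$ to $p_{\xi(i)}$ and fixes
everything outside $P$. Each $\zeta\in\Sym_\infty$ is uniquely of the form
$\phi_P(\xi)$ with $\xi$ fixing none of $1,\ldots,r$. We call $P$ the
{\em support} and $\xi$ the {\em shape} of $\zeta$. Two permutations are shape
equivalent in the sense of~\cite{BSabs} exactly when they have the same shape.

\begin{thm}[Skew Coefficients; Bergeron and Sottile]\label{thm:main}
Let $u\leq_k w$ and $y\leq_l z$, and assume that $wu^{-1}$ and $zy^{-1}$ have
the same shape. Let $P$ and $Q$ be their supports.
\begin{enumerate}
\item[(i)] Every element of $[u,w]_k$ has the form $\phi_P(\eta)u$, and
$\phi_P(\eta)u\mapsto\phi_Q(\eta)y$ is an isomorphism of posets
$[u,w]_k\to[y,z]_l$. If $wu^{-1}=zy^{-1}$, this is the map $v\mapsto vu^{-1}y$.
\item[(ii)] For every partition $\lambda$,
$$
c^w_u\bigl(S_\lambda(x_1,\ldots,x_k)\bigr)\ =\
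c^z_y\bigl(S_\lambda(x_1,\ldots,x_l)\bigr).
$$
In particular, $c^w_{u\,v(\lambda,k)}=c^z_{y\,v(\lambda,l)}$ if $\lambda$ has
at most $\min(k,l)$ parts.
\end{enumerate}
\end{thm}

An example from~\cite{BSabs} shows how the proof runs. Take
$3215764\leq_3 5273461$, and write $w$ above $u$ with a bar after position $k$:
{\small
$$
\pair{527|3461}{321|5764}\xrightarrow{s_1,\,s_6}
\pair{257|3416}{231|5746}\xrightarrow{\text{delete}}
\pair{45|231}{21|453}\xrightarrow{s_4,\,s_3}
\pair{45|123}{21|345}
$$
}%
The two constant columns are pushed away from the bar and deleted, and then the
top row is sorted on each side of the bar. Every interval of this shape ends at
the same pair $21345\leq_2 45123$.

The method also yields the following identity, \cite[Theorem~3.5]{BSabs}, for
which the two intervals need not be isomorphic. Its proof in~\cite{BSduke} is
geometric, and it reflects the cyclic symmetry of positroid
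varieties~\cite{KLS}.

\begin{thm}[Cyclic Shift; Bergeron and Sottile]\label{thm:cyclic}
Let $\rho$ be the cycle $(1\,2\,\ldots\,n)$. Let $u\leq_k w$ and $y\leq_l z$,
where $wu^{-1}=\zeta\in\Sym_n$ and $zy^{-1}=\rho\zeta\rho^{-1}$. Then the
conclusion of Theorem~\ref{thm:main}\,{\rm(ii)} holds.
\end{thm}

\section{Setting a variable to zero}\label{sec:subst}

For Theorems~\ref{thm:main} and~\ref{thm:cyclic} we delete only entries on the
border of a permutation matrix. The same argument extends to other entries.
Let $\varepsilon_{p,q}(y)$ be the permutation $v$ with $v(p)=q$ and $v/_p=y$,
let $[u,w]$ denote an interval of the Bruhat order, and put
$$
d^y_v\ =\ c^{\,\varepsilon_{p,1}(y)}_v(x_1\cdots x_{p-1}).
$$

\begin{thm}[Bergeron and Sottile]\label{thm:subst}
Let $u(p)=w(p)$ and $\ell(w)-\ell(u)=\ell(w/_p)-\ell(u/_p)$.
\begin{enumerate}
\item[(i)] The map $\varepsilon_{p,u(p)}$ is an isomorphism
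$[u/_p,w/_p]\to[u,w]$.
\item[(ii)] $c^w_{u\,v}=\sum_y d^y_v\,c^{w/_p}_{u/_p\ y}$ for all
$v\in\Sym_\infty$.
\item[(iii)] $\Psi_p\Sch_v=\sum_y d^y_v\,\Sch_y$ for all $v\in\Sym_\infty$.
\end{enumerate}
\end{thm}

This is~\cite[Theorem~4.1]{BSabs}. There the sums are written over those $y$
with $d^y_v=1$, since each $d^y_v$ is $0$ or $1$ by the Pieri formula. That fact
is needed only to translate the notation.

\section{Proof of the Skew Coefficients theorem}\label{sec:proof}

\begin{lem}\label{lem:mono}
Let $u\leq_k w$.
\begin{enumerate}
\item[(i)] $u(j)\leq w(j)$ for $j\leq k$, and $u(j)\geq w(j)$ for $j>k$.
\item[(ii)] Every ascent $i\neq k$ of $u$ is an ascent of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) holds for each step of a $k$-chain. If $i\neq k$ were an ascent
of $u$ and a descent of $w$, then~\eqref{eq:ascent} and
$\partial_i(\sigma_k^m)=0$ would give $c^w_u(\sigma_k^m)=0$ for all $m$,
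contrary to~\eqref{eq:order}.
\end{proof}

Say that two permutations {\em agree at $i$} if $i$ is an ascent of both or a
descent of both.

\begin{lem}[Exchange]\label{lem:exchange}
Let $u\leq_k w$ agree at some $i\neq k$.
\begin{enumerate}
\item[(i)] $us_i\leq_k ws_i$, and $v\mapsto vs_i$ is an isomorphism
$[u,w]_k\to[us_i,ws_i]_k$.
\item[(ii)] $c^w_u(f)=c^{ws_i}_{us_i}(f)$ for every symmetric polynomial
$f(x_1,\ldots,x_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Such an $f$ is fixed by $s_i$. So $c^{v'}_v(f)=c^{v's_i}_{vs_i}(f)$ whenever
$v$ and $v'$ agree at $i$: for a common descent this is~\eqref{eq:descent}, and
for a common ascent it is~\eqref{eq:descent} read from right to left. This
proves (ii). Taking $f=\sigma_k^m$ and using~\eqref{eq:order}, we also see that
$v\leq_k v'$ implies $vs_i\leq_k v's_i$ for such $v,v'$.

By Lemma~\ref{lem:mono}(ii), all elements of $[u,w]_k$ agree at $i$. Hence
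$v\mapsto vs_i$ is an order-preserving map $[u,w]_k\to[us_i,ws_i]_k$. The same
reasoning applied to $us_i\leq_k ws_i$ gives its inverse.
\end{proof}

Given $p$, put $\bar\jmath=j$ for $j<p$ and $\bar\jmath=j-1$ for $j\geq p$.
Then $\Psi_p$ sends $S_\lambda(x_1,\ldots,x_k)$ to
$S_\lambda(x_1,\ldots,x_{\bar k})$.

\begin{lem}[Deletion]\label{lem:delete}
Let $u,w\in\Sym_n$ have $u(p)=w(p)=q$, where $p$ or $q$ belongs to $\{1,n\}$.
\begin{enumerate}
\item[(i)] If $u\leq_k w$, then $u/_p\leq_{\bar k}w/_p$, and $v\mapsto v/_p$ is
an isomorphism $[u,w]_k\to[u/_p,w/_p]_{\bar k}$.
\item[(ii)] $c^w_u(f)=c^{w/_p}_{u/_p}(\Psi_pf)$ for every polynomial $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a chain in $\Sym_n$, the numbers $v(1)$ and $v^{-1}(1)$ weakly increase,
while $v(n)$ and $v^{-1}(n)$ weakly decrease. So every chain from $u$ to $w$
lies in $A=\{v\in\Sym_n\mid v(p)=q\}$. The map $v\mapsto v/_p$ is a bijection
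$A\to\Sym_{n-1}$. It lowers length by the constant $|p-q|$, which in each of
the four cases is the number of inversions involving position $p$. It sends
$v(a,b)$ to $(v/_p)(\bar a,\bar b)$ for $a,b\neq p$. Therefore it is a
bijection from the chains between $u$ and $w$ to the chains between $u/_p$ and
$w/_p$, and it turns a step $(a,b)$ into the step $(\bar a,\bar b)$.

Under this bijection $k$-chains correspond to $\bar k$-chains, which gives (i).
For (ii) we may take $f$ to be a monomial and apply~\eqref{eq:chains}. If $x_p$
divides $f$, both sides vanish, since no step involves position $p$. Otherwise
the two sums are equal term by term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n\geq k$ with $u,w\in\Sym_n$, and let $\xi\in\Sym_r$ be the shape of
$wu^{-1}$. We simplify the triple $(u,w,k)$ by exchanges and deletions. By the
last two lemmas, each move induces an isomorphism of intervals and preserves
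all the numbers $c^w_u(S_\lambda(x_1,\ldots,x_k))$.

{\em Removing the common entries.}
Suppose $u(p)=w(p)$ for some $p\leq n$. If $1<p\leq k$, then $u$ and $w$ agree
at $p-1$. Indeed, by Lemma~\ref{lem:mono}, an ascent of $u$ there is an ascent
of $w$, while a descent of $u$ gives
$$
w(p-1)\ \geq\ u(p-1)\ >\ u(p)\ =\ w(p).
$$
Likewise, if $k<p<n$, they agree at $p$, since a descent of $u$ there gives
$$
w(p)\ =\ u(p)\ >\ u(p+1)\ \geq\ w(p+1).
$$
So exchanges carry the common entry to position $1$ or $n$, where we delete it.
This lowers $n$ by one. Repeat until no common entry is left.

{\em Sorting.}
If $w$ has a descent $i\neq k$, then so does $u$, by Lemma~\ref{lem:mono}(ii).
The exchange at $i$ lowers $\ell(w)$ and creates no common entry. Repeat until
$w$ has no descent other than $k$. Call the resulting triple $(u^*,w^*,k^*)$,
and let $v\mapsto v^*$ be the composite isomorphism
$[u,w]_k\to[u^*,w^*]_{k^*}$.

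{\em Identifying the result.}
Let $v\in[u,w]_k$. An exchange does not change $vu^{-1}$. Deleting a common
entry $q$ replaces $vu^{-1}$, which fixes $q$, by $(vu^{-1})/_q$. The entries
deleted were the fixed points of $wu^{-1}$ in $\{1,\ldots,n\}$. Thus
$v^*\in\Sym_r$ and
\begin{equation}\label{eq:track}
vu^{-1}\ =\ \phi_P\bigl(v^*(u^*)^{-1}\bigr).
\end{equation}
In particular $u^*=\xi^{-1}w^*$. Since $u^*(j)\neq w^*(j)$ for all $j\leq r$,
Lemma~\ref{lem:mono}(i) shows that
$$
\{w^*(1),\ldots,w^*(k^*)\}\ =\ \{\alpha\mid\xi^{-1}(\alpha)<\alpha\}.
$$
So $k^*$ is the size of this set, and $w^*$ lists first this set and then its
complement, each in increasing order. Hence $(u^*,w^*,k^*)$ depends only on
$\xi$.

Consequently $(y,z,l)$ is reduced to the same triple, which proves (ii).
Composing $[u,w]_k\to[u^*,w^*]_{k^*}$ with the inverse of
$[y,z]_l\to[u^*,w^*]_{k^*}$ gives an isomorphism, and by~\eqref{eq:track} it is
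the one described in (i).
\end{proof}

\section{Proofs of the other identities}\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
If $\zeta(n)=n$, then $\zeta$ and $\rho\zeta\rho^{-1}$ have the same shape, and
Theorem~\ref{thm:main} applies. Otherwise, if $\zeta$ has shape $\xi\in\Sym_r$,
then $\rho\zeta\rho^{-1}$ has shape $\rho_r\xi\rho_r^{-1}$, where
$\rho_r=(1\,2\,\ldots\,r)$. By Theorem~\ref{thm:main} we may therefore assume
that $n=r$ and $(u,w,k)=(u^*,w^*,k^*)$.

Now $w(k)=n$, and $u(b)=n$ for some $b>k$. If $b>k+1$, then $b-1$ is an ascent
of $u$, hence of $w$, and we exchange there. Repeating this, we may assume that
$w(k)=u(k+1)=n$.

Put $u'=\rho us_k$ and $w'=\rho ws_k$, so that
$w'(u')^{-1}=\rho\zeta\rho^{-1}$ and $u'(k)=w'(k+1)=1$. Then $k$ is an ascent
of $u$ and $u'$, and a descent of $w$ and $w'$. Let $\hat u,\hat w$ be obtained
from $u,w$ by erasing $n$. The pair $u,ws_k$ has the common entry $n$ in
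position $k+1$, and the pair $u',w's_k$ has the common entry $1$ in position
$k$. In both cases deletion leaves $\hat u,\hat w$. By~\eqref{eq:ascent} and
Lemma~\ref{lem:delete}(ii), for every polynomial $f$,
\begin{align*}
c^w_u(f)\ &=\ c^{ws_k}_u(\partial_kf)\ =\
 c^{\hat w}_{\hat u}(\Psi_{k+1}\partial_kf),\\
c^{w'}_{u'}(f)\ &=\ c^{w's_k}_{u'}(\partial_kf)\ =\
 c^{\hat w}_{\hat u}(\Psi_k\partial_kf).
\end{align*}
The right sides are equal because $\partial_kf$ is symmetric in $x_k$ and
$x_{k+1}$. (The operator $\Psi_k\partial_k=\Psi_{k+1}\partial_k$ is the trimming
operator of Nadeau, Spink, and Tewari~\cite{NST}.) Thus
$c^w_u(f)=c^{w'}_{u'}(f)$ for all $f$. In particular $u'\leq_k w'$,
by~\eqref{eq:order}. Applying Theorem~\ref{thm:main} to $u'\leq_k w'$ and
$y\leq_l z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
Put $q=u(p)$ and $r_v(i,j)=\#\{a\leq i\mid v(a)\leq j\}$. These numbers weakly
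decrease along a chain. Abbreviate $r_v(p-1,q-1)$ to $r(v)$. If $v(p)=q$, then
$r(v/_p)=r(v)$, and counting the inversions that involve position $p$ gives
$$
\ell(v)-\ell(v/_p)\ =\ p+q-2-2r(v).
$$
So the hypothesis on lengths says that $r(u)$ and $r(w)$ have a common value
$r$. The set $A=\{v\mid v(p)=q,\ r(v)=r\}$ is cut out by the equations
$$
r_v(p-1,q-1)=r_v(p,q-1)=r_v(p-1,q)=r,\qquad r_v(p,q)=r+1 .
$$
By monotonicity, every chain from $u$ to $w$ lies in $A$, and every chain from
$u/_p$ to $w/_p$ lies in $B=\{y\mid r(y)=r\}$. The map $v\mapsto v/_p$ is a
bijection $A\to B$ that lowers length by a constant. As in
Lemma~\ref{lem:delete}, it therefore matches the two sets of chains, turning a
step $(a,b)$ into $(\bar a,\bar b)$. This proves (i) and,
by~\eqref{eq:chains},
\begin{equation}\label{eq:general}
c^w_u(f)\ =\ c^{w/_p}_{u/_p}(\Psi_pf)\qquad\text{for all }f.
\end{equation}

For any $y$, Lemma~\ref{lem:delete}(ii) applies to the pair
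$\varepsilon_{p,1}(e),\ \varepsilon_{p,1}(y)$, where $e$ is the identity. The
Schubert polynomial of $\varepsilon_{p,1}(e)=23\cdots p1$ is
$x_1\cdots x_{p-1}$. Hence the coefficient of $\Sch_y$ in $\Psi_p\Sch_v$ is
$$
c^y_e(\Psi_p\Sch_v)\ =\
c^{\,\varepsilon_{p,1}(y)}_{\varepsilon_{p,1}(e)}(\Sch_v)\ =\ d^y_v .
$$
This is (iii), and substituting it into~\eqref{eq:general} gives (ii).
\end{proof}

\end{document}
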